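\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sd}{\sqrt{\Delta}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\title[Heron and Pythagorean triangles with Fibonacci sides]{Complete resolution of the Diophantine equations $4F_n^2-F_m^2=y^2$ and $F_n^2\pm F_m^2=y^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F_n$ be the $n$-th Fibonacci number. We prove the conjecture of Harborth, Kemnitz and Robbins that $(5,5,8)$ is the only triangle with Fibonacci sides and integral area. Even the finiteness of the set of such triangles was known only under the $abc$-conjecture. We also show that no other real Lucas sequence $U_n(P,\pm1)$ contains the sides of a Heron triangle, and we prove the conjecture of Bicknell-Johnson that $(3,4,5)$ and $(5,12,13)$ are the only Pythagorean triples containing two Fibonacci numbers. The main tool is a descent over a real quadratic order of large conductor.
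\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

Harborth and Kemnitz \cite{HK} asked for all Heron triangles, i.e.\ triangles with integral sides and integral area, whose sides are Fibonacci numbers. They found the triangle $(5,5,8)$ and showed that any other example has the shape $(F_{n-k},F_n,F_n)$ with $0<k<n$. Harborth, Kemnitz and Robbins \cite{HKR} excluded $k\leq 5$ and conjectured that there is no other example. Very recently B\'erczes, Hajdu, Luca, Pink and Szalay \cite{BHLPS} verified this conjecture for $n<10000$. Using the Subspace Theorem they proved that there are only finitely many examples with $k\geq 0.15n$, and they deduced finiteness for $k<0.15n$ from the $abc$-conjecture. A related conjecture was made in 1979 by Bicknell-Johnson \cite{BJ}, namely that two Fibonacci numbers occur together in a Pythagorean triple only in the cases $(3,4,5)$ and $(5,12,13)$.

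We prove both conjectures unconditionally. The triangle with sides $(F_m,F_n,F_n)$ has area $\frac14F_m\sqrt{4F_n^2-F_m^2}$, so the first problem is a special case of the Diophantine equation
\begin{equation}\label{eq:main}
4U_n^2-U_m^2=y^2
\end{equation}
in positive integers $n,m,y$, where $\{U_n\}$ is a Lucas sequence. The second problem concerns the equations
\begin{align}
F_n^2-F_m^2&=y^2,\label{eq:minus}\\
F_n^2+F_m^2&=y^2.\label{eq:plus}
\end{align}

For fixed $k=n-m$ each of these equations leads to quartic Thue equations, and the difficulty is to treat all $k$ at once. We do so by applying the classical reduction of quadratic forms over a real quadratic order whose conductor is divisible by $U_k$. The reduction starts at a rational point, but its steps are not defined over the rationals. The main observation is that it nevertheless ends at a rational point: the determinant which measures irrationality is divisible by the conductor, and at the reduced point it is too small to be non-zero. This produces a solution with smaller indices. We then compare the two solutions modulo a suitable prime, or $2$-adically.

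To state the results, let $P\geq 1$ be an integer, let $Q\in\{1,-1\}$ and assume that $\Delta=P^2-4Q>0$. The Lucas sequence $U_n=U_n(P,Q)$ is given by
$$U_0=0,\qquad U_1=1,\qquad U_{n+2}=PU_{n+1}-QU_n.$$
Thus $U_n(1,-1)=F_n$, and $U_n(2,-1)$ is the Pell sequence. These assumptions on $P$ and $Q$ are in force in the whole paper.

\begin{theorem}\label{th:main}
Equation \eqref{eq:main} has no solution in positive integers, except for the solution $(n,m,y)=(5,6,6)$ in the case $(P,Q)=(1,-1)$.
\end{theorem}

Among three distinct positive terms of $\{U_n\}_{n\geq0}$ the largest is at least the sum of the other two. Hence every triangle with sides in this sequence is isosceles, and we obtain:

\begin{corollary}\label{cor:heron}
The only Heron triangle whose sides are Fibonacci numbers is $(5,5,8)$. If $(P,Q)\neq(1,-1)$, then there is no Heron triangle whose sides are terms of $\{U_n(P,Q)\}_{n\geq 0}$.
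\end{corollary}

\begin{theorem}\label{th:pyth}
The only solutions of \eqref{eq:minus} in positive integers are $(n,m,y)=(5,4,4)$ and $(7,5,12)$, and \eqref{eq:plus} has no solution in positive integers. In other words, $(3,4,5)$ and $(5,12,13)$ are the only Pythagorean triples, primitive or not, which contain two Fibonacci numbers.
\end{theorem}

Let us comment on the hypotheses and on the results we quote. The condition $Q=\pm1$ makes the characteristic roots units. This keeps the relevant norm independent of $m$, which is essential for the descent. The proof of Theorem \ref{th:main} is elementary; it quotes only Cohn's theorem on square Fibonacci numbers, and only for $|n-m|=1$. For Theorem \ref{th:pyth} we also use the known square classes of Fibonacci numbers and the known solution of one family of Thue equations.

The paper is organized as follows. Section \ref{Sec:notation} collects the auxiliary results, and Section \ref{Sec:reduction} contains the descent. The conjecture of Harborth, Kemnitz and Robbins follows in Section \ref{Sec:five}. In Section \ref{Sec:2-adic} we prove a $2$-adic lemma, which completes the proof of Theorem \ref{th:main} in Section \ref{Sec:large}. Sections \ref{Sec:minus} and \ref{Sec:plus} contain the proof of Theorem \ref{th:pyth}, and in Section \ref{Sec:example} we carry out the descent in an example.

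\section{Notation and auxiliary results}\label{Sec:notation}

We write $\xi'$ for the conjugate of an element $\xi$ of a real quadratic field, and conjugate vectors and matrices entrywise. Note that $\Delta\geq5$ is not a square. Put $\alpha=(P+\sd)/2$ and $\beta=\alpha'=Q/\alpha$. The formula
$$U_n=\frac{\alpha^n-\beta^n}{\sd}$$
extends the sequence to all $n\in\Z$, with $|U_{-n}|=|U_n|$. It also gives
\begin{equation}\label{eq:key}
U_{m+k}-\alpha^kU_m=\beta^mU_k\qquad(m,k\in\Z).
\end{equation}
If $k\neq 0$, then $\alpha^k$ is irrational. Hence $(U_{m+k},U_m)$ is the only pair of rational numbers $(x_1,x_2)$ with $x_1-\alpha^kx_2=\beta^mU_k$.

We have $\Delta=5$ only for $U_n(1,-1)=F_n$ and $U_n(3,1)=F_{2n}$. If $\Delta>5$, then $\alpha\geq1+\sqrt2$ and $U_{n+1}\geq2U_n$ for all $n\geq0$.

\begin{lemma}\label{lem:units}
\begin{enumerate}[(i)]
\item If $(P,Q)\neq(3,1)$, then every unit of $\Z[\alpha]$ has the form $\pm\beta^l$ with $l\in\Z$.
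\item Let $\OO$ be a real quadratic order and let $v$ be a vector over $\OO$ whose coordinates generate the unit ideal. If $v'$ is proportional to $v$, then $v=\lambda v_0$, where $\lambda$ is a unit of $\OO$ and $v_0$ is a vector of coprime rational integers.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $\theta>1$ be the fundamental unit of $\Z[\alpha]$ and write $\alpha=\theta^e$. Then $\theta-\theta'$ is a positive integral multiple of $\sd=\theta^e-(\theta')^e$. Hence the $e$-th term of the Lucas sequence with roots $\theta,\theta'$ equals $1$. If $e\geq2$, this forces $e=2$ and $\theta=(1+\sqrt5)/2$, i.e.\ $(P,Q)=(3,1)$.

In (ii) the ratios of the coordinates of $v$ are rational. Thus $v=\lambda v_0$ with a vector $v_0$ of coprime integers. An integral linear combination of the coordinates of $v$ equals $\lambda$, so $\lambda\in\OO$. Since $\lambda$ divides all coordinates of $v$, it is a unit.
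\end{proof}

Let $L_n$ denote the Lucas numbers. Recall that $2\mid F_n$ if and only if $3\mid n$, and $4\mid F_n$ if and only if $6\mid n$. For even $j$ and all $i$, Binet's formulas give
\begin{equation}\label{eq:identities}
\begin{gathered}
F_{i+2j}+F_i=L_jF_{i+j},\qquad L_{i+2j}+L_i=L_jL_{i+j},\\
L_{2j}=L_j^2-2,\qquad L_j^2-5F_j^2=4.
\end{gathered}
\end{equation}
The next lemma is the device used by Alfred \cite{Alfred} and Cohn \cite{Cohn} in their work on square Lucas and Fibonacci numbers.

\begin{lemma}\label{lem:prime}
Let $l$ be a positive even integer. Then there is a prime $p\equiv3\pmod4$ such that $p\nmid F_l$ and $F_{i+2l}\equiv-F_i\pmod p$ for all $i\in\Z$.
\end{lemma}

\begin{proof}
Let $e=\ord_2(l)\geq1$. From $L_2=3$ and \eqref{eq:identities} we get $L_{2^e}\equiv3\pmod4$, so $L_{2^e}$ has a prime factor $p\equiv3\pmod 4$. Since $l/2^e$ is odd, $p$ divides $L_l$. Both assertions now follow from \eqref{eq:identities} with $j=l$.
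\end{proof}

The results which we take from the literature are the following.

\begin{lemma}\label{lem:known}
\begin{enumerate}[(i)]
\item \textup{(Cohn \cite{Cohn})} If $n\geq1$ and $F_n$ is a square or twice a square, then $n\in\{1,2,3,6,12\}$.
\item \textup{(Ribenboim \cite{Ribenboim})} If $1\leq i<j$ and $F_iF_j$ is a square, then $\{i,j\}\subset\{1,2,12\}$ or $(i,j)=(3,6)$.
\item \textup{(Ibrahimpa\v{s}i\'c \cite{Ibra})} If $L\geq5$ is an integer, then every integer solution of
$$r^4-2Lr^3s+2r^2s^2+2Lrs^3+s^4=1$$
satisfies $rs=0$.
\end{enumerate}
\end{lemma}

\section{Reduction over a quadratic order}\label{Sec:reduction}

Let $T$ be a real quadratic algebraic integer with $T>2>|T'|$. We put
$$\OO=\Z[T],\qquad q(X,Y)=X^2-TXY+Y^2,\qquad \mu=\frac{T^2+4}{T^2-4}.$$
Let $r,s$ be coprime integers and let $N=q(r,s)$. We define $Y_j\in\OO$ for all $j\in\Z$ by
\begin{equation}\label{eq:Y}
Y_0=r,\qquad Y_1=s,\qquad Y_{j+1}+Y_{j-1}=TY_j.
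\end{equation}
By induction, $q(Y_j,Y_{j+1})=N$ for all $j$, and $Y_j,Y_{j+1}$ generate the unit ideal of $\OO$. Every $\xi\in\OO$ satisfies $\xi-\xi'\in(T-T')\Z$. Taking $\xi=Y_{j+1}Y_j'$ we see that
\begin{equation}\label{eq:delta}
\delta_j=\frac{Y_{j+1}Y_j'-Y_{j+1}'Y_j}{T-T'}
\end{equation}
is a rational integer. Clearly $\delta_0=0$.

\begin{lemma}\label{lem:reduction}
Assume that
\begin{equation}\label{eq:small}
\frac{2\mu}{2-|T'|}\,|NN'|<(T-T')^2.
\end{equation}
Then there is an index $j$ such that $Y_j^2+Y_{j+1}^2\leq\mu|N|$ and $\delta_j=0$.
\end{lemma}

\begin{proof}
The conjugate of the form $q$ is positive definite. More precisely, for all $j$ we have
\begin{equation}\label{eq:definite}
(Y_j')^2+(Y_{j+1}')^2\leq\frac{2N'}{2-|T'|}.
\end{equation}
Since $\{(\xi,\xi'):\xi\in\OO\}$ is a lattice in $\R^2$, the $Y_j$ take only finitely many values in any bounded interval. We may therefore choose $j$ such that $Y_j^2+Y_{j+1}^2$ is minimal. Denote these two terms by $X$ and $Y$, in such a way that $|X|\geq|Y|$. The other neighbour of $Y$ in the sequence is $TY-X$, so $|TY-X|\geq|X|$.

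If $XY\leq0$, then $X^2+Y^2\leq N$. If $XY>0$, then $x=X/Y$ satisfies $x\geq 1$ and $|T-x|\geq x$. Hence $1\leq x\leq T/2$ and
$$\frac{-N}{X^2+Y^2}=\frac{T}{x+1/x}-1\geq\frac{T}{T/2+2/T}-1=\frac1\mu.$$
In both cases $X^2+Y^2\leq\mu|N|$. Together with \eqref{eq:definite} and the Cauchy--Schwarz inequality this yields
$$(T-T')^2\delta_j^2=(XY'-X'Y)^2\leq\frac{2\mu}{2-|T'|}\,|NN'|<(T-T')^2.$$
As $\delta_j$ is an integer, it vanishes.
\end{proof}

We apply Lemma \ref{lem:reduction} to \eqref{eq:main} and \eqref{eq:minus} simultaneously. Let $c\in\{1,2\}$ and suppose that
\begin{equation}\label{eq:c}
c^2U_n^2-U_m^2=y^2,\qquad n>m\geq1,\quad y\geq1.
\end{equation}
Write $(cU_n+y)/U_m=r/s$ with coprime integers $r>s>0$. Then
\begin{equation}\label{eq:param}
cU_n=d(r^2+s^2),\qquad U_m=2drs
\end{equation}
for some rational $d>0$, and $\gcd(cU_n,U_m)$ equals $d$ or $2d$. In particular $2d\in\Z$. If $c=2$, then \eqref{eq:c} modulo $4$ shows that $U_m$ is even, so this greatest common divisor is even. Thus $d\geq c/2$ for both values of $c$. We put
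$$k=n-m,\qquad T=2c\alpha^k,$$
and define $Y_j$ and $\delta_j$ by \eqref{eq:Y} and \eqref{eq:delta}.

\begin{proposition}\label{prop:descent}
Assume that $(P,Q)\neq(3,1)$, that \eqref{eq:c} holds and that $\alpha^k>12/5$. Then there are integers $j,l$ and coprime integers $a,b$ with the following properties, where $n_0=n-2l$ and $m_0=m-2l$.
\begin{enumerate}[(i)]
\item $\delta_j=0$ and $(Y_j,Y_{j+1})=\beta^l(a,b)$.
\item $2cU_k$ divides $U_l$.
\item $cU_{n_0}=d(a^2+b^2)$ and $U_{m_0}=2dab$.
\item $m_0\leq0$. In particular $l>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:param} and \eqref{eq:key} we have
\begin{equation}\label{eq:N}
dN=c(U_n-\alpha^kU_m)=c\beta^mU_k.
\end{equation}
Hence $|NN'|=c^2U_k^2/d^2\leq4U_k^2$, whereas $(T-T')^2=4c^2\Delta U_k^2\geq20c^2U_k^2$. From $T>24/5$ we get $\mu<3/2$. Moreover $|T'|<5c/6<2$. Therefore $2\mu/(2-|T'|)$ is less than $18/7$ if $c=1$ and less than $9$ if $c=2$. In both cases it is less than $5c^2$, so \eqref{eq:small} holds.

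Let $j$ be the index provided by Lemma \ref{lem:reduction}. By Lemma \ref{lem:units}(ii) the pair $(Y_j,Y_{j+1})$ is a unit of $\OO=\Z[T]$ times a pair of coprime integers $(a,b)$. By Lemma \ref{lem:units}(i) we may take this unit to be $\beta^l$, which proves (i). Since $\beta^l\in\OO$, the number $\alpha^l-\beta^l=\sd\,U_l$ is an integral multiple of $T-T'=2c\sd\,U_k$. This is (ii).

Next, $N=\beta^{2l}q(a,b)$, so \eqref{eq:N} becomes
$$\frac{d(a^2+b^2)}{c}-\alpha^k\cdot2dab=\beta^{m_0}U_k.$$
The uniqueness statement following \eqref{eq:key} gives (iii).

Finally, the inequality of Lemma \ref{lem:reduction} says that $a^2+b^2\leq\mu|q(a,b)|$. After multiplication by $d/c$ it reads
$$U_{k+m_0}\leq\mu\alpha^{-m_0}U_k.$$
Since $\mu<3/2<\alpha$ and $\{U_n\}_{n\geq0}$ is non-decreasing, this is impossible for $m_0\geq1$. Hence (iv) holds.
\end{proof}

\section{The case $\Delta=5$}\label{Sec:five}

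For the Fibonacci sequence the condition $\alpha^k>12/5$ means that $k\geq2$. Here the shift $l$ is subject to a further restriction.

\begin{lemma}\label{lem:odd}
If $U_n=F_n$, then the integer $l$ in Proposition \ref{prop:descent} is odd.
\end{lemma}

\begin{proof}
Assume that $l$ is even. As $l>0$, Lemma \ref{lem:prime} provides a prime $p\equiv3\pmod4$ which divides $F_n+F_{n_0}$ and $F_m+F_{m_0}$ but not $F_l$. By \eqref{eq:param} and Proposition \ref{prop:descent}(iii) we have, for both choices of the sign,
$$2d\left((r\pm s)^2+(a\pm b)^2\right)=2c(F_n+F_{n_0})\pm2(F_m+F_{m_0})\equiv0\pmod p.$$
If $p$ divided the integer $2d$, then it would divide $F_n$ and $F_m$, hence $F_k$, and hence $F_l$ by Proposition \ref{prop:descent}(ii). So $p\nmid2d$. Since $-1$ is not a square modulo $p$, we conclude that $p$ divides both $r+s$ and $r-s$. This contradicts $\gcd(r,s)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} for $\Delta=5$]
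Since $U_n(3,1)=F_{2n}$, it suffices to treat the Fibonacci sequence. Let $(n,m,y)$ be a solution of \eqref{eq:main}.

If $n-m\geq2$, we apply Proposition \ref{prop:descent} with $c=2$. Part (ii) gives $4\mid F_l$, so $l$ is even. This contradicts Lemma \ref{lem:odd}.

Obviously $m\neq n$, and $F_m<2F_n\leq F_{n+2}$ gives $m\leq n+1$. Thus $m=n\pm1$. Then $F_n$ and $F_m$ are coprime, so the positive integers $2F_n+F_m$ and $2F_n-F_m$ have no common odd prime factor. Their product is $y^2$, and therefore each is a square or twice a square. Also $3\mid m$, because $F_m$ is even.

If $m=n-1$, then $2F_n+F_m=F_{m+3}$, and Lemma \ref{lem:known}(i) yields $m\in\{3,9\}$. The corresponding values of $4F_n^2-F_m^2$ are $32$ and $10944$, which are not squares. If $m=n+1$, then $2F_n-F_m=F_{m-3}$, and we get $m\in\{6,9,15\}$. The corresponding values are $36$, $608$ and $196416$, and only the first is a square. Hence $(n,m,y)=(5,6,6)$.
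\end{proof}

\section{The application of a $2$-adic method}\label{Sec:2-adic}

For general $P$ we have no analogue of Lemma \ref{lem:prime}. Instead we count the zeros of the sequence $\delta_j$, following the $p$-adic method of Skolem \cite{Skolem}.

\begin{lemma}\label{lem:2-adic}
Let $R=\Z[\alpha]$ and assume that $T\in4R$ in \eqref{eq:Y}. Then for all $i\in\Z$ and $h\geq1$ we have
$$\ord_2(\delta_{i+2h}-\delta_i)=\ord_2(h)+\ord_2(r^2+s^2).$$
In particular, $j=0$ is the only even index with $\delta_j=0$. If $r$ and $s$ are both odd, then $j=0$ is the only index with $\delta_j=0$.
\end{lemma}

\begin{proof}
Put $\nu_u=Y_uY_u'\in\Z$. Inserting \eqref{eq:Y} into \eqref{eq:delta} gives the Christoffel--Darboux relation
\begin{equation}\label{eq:CD}
\delta_u-\delta_{u-1}=\nu_u.
\end{equation}
Moreover $Y_{u+2}\equiv-Y_u\pmod{4R}$. Hence, modulo $4R$,
\begin{equation}\label{eq:mod4}
Y_u\equiv\pm r\quad(u\text{ even}),\qquad Y_u\equiv\pm s\quad(u\text{ odd}).
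\end{equation}

Let $f(x)=\nu_{i+2x+1}+\nu_{i+2x+2}$, and let $D$ be the forward difference operator. By \eqref{eq:CD} and Newton's interpolation formula,
\begin{equation}\label{eq:Newton}
\delta_{i+2h}-\delta_i=\sum_{x=0}^{h-1}f(x)=h\sum_{e=0}^{h-1}\binom{h-1}{e}\frac{D^ef(0)}{e+1}.
\end{equation}
By \eqref{eq:mod4} we have $f(0)\equiv r^2+s^2\not\equiv0\pmod4$. So it suffices to show that $D^ef(0)/(e+1)$ has $2$-adic order at least $2$ for every $e\geq1$.

First let $e=1$. Expanding $\nu_{u+2}=(TY_{u+1}-Y_u)(T'Y_{u+1}'-Y_u')$ and using \eqref{eq:mod4} and $4\mid T+T'$, we find that
$$\nu_{u+2}-\nu_u\equiv(T+T')rs\pmod 8$$
for every $u$. Thus $Df(0)\equiv2(T+T')rs\equiv0\pmod8$, as required.

Now let $e\geq2$. Put
$$M=\begin{pmatrix}0&1\\-1&T\end{pmatrix},\qquad v=\begin{pmatrix}Y_{i+1}\\Y_{i+2}\end{pmatrix},\qquad\Phi(C)=(M^2)^{\mathsf T}\,C\,(M')^2,$$
so that $f(x)=v^{\mathsf T}\Phi^x(I)\,v'$. Since $M^2\equiv-I\pmod{4R}$, the linear map $\Phi-\mathrm{id}$ sends matrices over $R$ to matrices over $4R$. Hence $4^e$ divides $D^ef(0)$, and $\ord_2(4^e/(e+1))\geq2$. This proves the formula.

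As $\delta_0=0$, the formula shows that $\delta_j\neq0$ for even $j\neq0$. If $r$ and $s$ are odd, then all $\nu_u$ are odd by \eqref{eq:mod4}, and \eqref{eq:CD} gives $\delta_j\equiv j\pmod2$.
\end{proof}

\section{The case $\Delta>5$}\label{Sec:large}

Let $\Delta>5$. Every solution of \eqref{eq:main} satisfies $m\neq n$ and $U_m<2U_n\leq U_{n+1}$, and therefore $m<n$. Assume that a solution exists and choose one for which $n+m$ is minimal. Since $\alpha>12/5$, Proposition \ref{prop:descent} applies with $c=2$. Since $T=4\alpha^k$, Lemma \ref{lem:2-adic} applies as well. We distinguish three cases.

Suppose first that $ab=0$. Then $Y_i=0$ for some $i$, and $\delta_{i-1}=\delta_i=0$ by \eqref{eq:delta}. By Lemma \ref{lem:2-adic} the even one of the indices $i-1,i$ is zero. Thus $i\in\{0,1\}$ and $rs=0$, a contradiction.

Suppose next that $a^2=b^2$. Then $a,b\in\{1,-1\}$, so $Y_j$ and $Y_{j+1}$ are units. By \eqref{eq:mod4} both $r$ and $s$ are odd, and Lemma \ref{lem:2-adic} gives $j=0$. Hence $r^2=s^2$, which contradicts $r>s>0$.

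Finally suppose that $ab(a^2-b^2)\neq0$. By Proposition \ref{prop:descent}(iii) we have $n_0m_0\neq0$ and
$$4U_{n_0}^2-U_{m_0}^2=d^2(a^2-b^2)^2\neq0.$$
So $(|n_0|,|m_0|)$ gives a solution of \eqref{eq:main}, and consequently $|m_0|<|n_0|$. Together with $m_0\leq0$ and $n_0=m_0+k$ this forces $n_0>0$. Then $|n_0|+|m_0|=k<n+m$, against the choice of our solution.

This completes the proof of Theorem \ref{th:main}. \qed

\section{The equation $F_n^2-F_m^2=y^2$}\label{Sec:minus}

From now on $\alpha=(1+\sqrt5)/2$ and $R=\Z[\alpha]$. With $k=n-m$, Catalan's identity reads
\begin{equation}\label{eq:Catalan}
F_n^2-(-1)^kF_m^2=F_kF_{n+m}.
\end{equation}

Assume that \eqref{eq:minus} has a solution with $(n,m)\notin\{(5,4),(7,5)\}$, and choose such a solution with $n+m$ minimal. Clearly $k\geq1$. We first dispose of the cases in which the left side factors into Fibonacci numbers.

If $k$ is even, then \eqref{eq:Catalan} and Lemma \ref{lem:known}(ii) give $(k,n+m)=(2,12)$, i.e.\ $(n,m)=(7,5)$. If $k=1$, then $y^2=F_{m-1}F_{m+2}$ with $m\geq2$, and the same lemma gives $(n,m)=(5,4)$. If $k=3$, then $y^2=4F_{m+1}F_{m+2}$, which the lemma excludes. Hence $k$ is odd and $k\geq5$.

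We apply Proposition \ref{prop:descent} with $c=1$. By Lemma \ref{lem:odd} the integer $l$ is odd, so $4\nmid F_l$. Since $2F_k\mid F_l$, the number $F_k$ is odd, i.e.
\begin{equation}\label{eq:three}
3\nmid k.
\end{equation}

We claim that $r$ and $s$ are both odd. Suppose that one of them is even. As $T\in2R$, the terms $Y_u$ with $u$ in one parity class then lie in $2R$, and by \eqref{eq:Y} the remaining terms satisfy $Y_{u+2}\equiv-Y_u\pmod{4R}$. Thus one of $a\beta^l$ and $b\beta^l$, say $a\beta^l$, is congruent to an odd rational integer modulo $4R$. Then $a$ is odd, and $\beta^l=F_l\beta+F_{l-1}$ shows that $4\mid F_l$. This contradiction proves the claim.

It follows that $Y_u\equiv1\pmod{2R}$ for all $u$. Hence $a$ and $b$ are odd, and Proposition \ref{prop:descent} gives $m_0<0$ and
$$F_{n_0}^2-F_{m_0}^2=d^2(a^2-b^2)^2.$$
If $n_0\leq0$, then $|m_0|=|n_0|+k\geq|n_0|+5$ and the left side would be negative. So $n_0>0$ and $n_0+|m_0|=k<n+m$.

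If $a^2=b^2$, then $F_{n_0}=F_{|m_0|}$. Since $k$ is odd, this means $\{n_0,|m_0|\}=\{1,2\}$ and $k=3$. If $a^2\neq b^2$, then $(n_0,|m_0|)$ equals $(5,4)$ or $(7,5)$ by minimality, so $k\in\{9,12\}$. Both cases contradict \eqref{eq:three}, and the first assertion of Theorem \ref{th:pyth} is proved. \qed

\section{The equation $F_n^2+F_m^2=y^2$}\label{Sec:plus}

Assume that \eqref{eq:plus} has a solution, and choose one with $n+m$ minimal. Since $n\neq m$, we may suppose that $k=n-m>0$. For odd $k$, identity \eqref{eq:Catalan} contradicts Lemma \ref{lem:known}(ii). So $k$ is even.

The binary form attached to this equation is indefinite at both real places, so Lemma \ref{lem:reduction} is not available. We reduce at both places at once, using reflections of the ternary form
$$B(v,w)=v_1w_1+v_2w_2-v_3w_3.$$
Put
$$t=\alpha^k,\qquad L=L_k=t+t^{-1},\qquad g=\gcd(F_n,F_m),\qquad\gamma=\beta^mF_k/g.$$
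Note that $t'=t^{-1}\in\Z[t]$. Let $\mathcal S$ be the set of all $v\in\Z[t]^3$ whose coordinates generate the unit ideal of $\Z[t]$ and which satisfy
$$B(v,v)=0,\qquad v_1-tv_2=\gamma.$$
By \eqref{eq:key} the set $\mathcal S$ contains $(F_n/g,F_m/g,y/g)$.

\begin{lemma}\label{lem:ternary}
There is a vector $v\in\mathcal S$ with $|v_3v_3'|\leq F_k^2/g^2$.
\end{lemma}

\begin{proof}
For $v\in\mathcal S$ the number $|v_3v_3'|$ is a positive integer. We choose $v$ such that it is minimal, and write $z=v_3$ and $u=tv_1+v_2$. Then $(1+t^2)z^2-u^2=\gamma^2>0$. By this equation and its conjugate there are real numbers $\sigma,\tau$ with
$$u=z\sqrt{1+t^2}\,\tanh\sigma,\qquad u'=z'\sqrt{1+t^{-2}}\,\tanh\tau,$$
and we have
\begin{equation}\label{eq:cosh}
|zz'|=\frac{|\gamma\gamma'|}{L}\cosh\sigma\cosh\tau=\frac{|\gamma\gamma'|}{2L}\bigl(\cosh(\sigma+\tau)+\cosh(\sigma-\tau)\bigr).
\end{equation}

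Let $\eps,\eta\in\{1,-1\}$ and $w=(t,1,\eta(t+\eps))$. Since $B(w,w)=-2\eps t$, the reflection in $w$ is given by
$$v\mapsto v+\eps t^{-1}B(v,w)\,w.$$
It is an involution of $\Z[t]^3$ which preserves $B$ and the linear form $v_1-tv_2$. Hence it maps $\mathcal S$ to itself. The third coordinate of the image of $v$ is
$$\tilde z=-\eps\left((L+\eps)z-\eta(1+\eps t^{-1})u\right).$$
Define $\rho_\eps>0$ by $\cosh\rho_\eps=L+\eps$. Then
$$(1+\eps t^{-1})\sqrt{1+t^2}=\sqrt{L(L+2\eps)}=\sinh\rho_\eps,\qquad(1+\eps t)\sqrt{1+t^{-2}}=\eps\sinh\rho_\eps,$$
and therefore
$$|\tilde z|=|z|\,\frac{\cosh(\sigma-\eta\rho_\eps)}{\cosh\sigma},\qquad|\tilde z'|=|z'|\,\frac{\cosh(\tau-\eps\eta\rho_\eps)}{\cosh\tau}.$$
Thus $|\tilde z\tilde z'|$ is obtained from the right side of \eqref{eq:cosh} by replacing $\sigma+\eps\tau$ with $\sigma+\eps\tau-2\eta\rho_\eps$ and leaving $\sigma-\eps\tau$ unchanged. Both signs $\eta$ are allowed, so minimality implies that $|\sigma+\eps\tau|\leq\rho_\eps$ for $\eps=\pm1$. Now \eqref{eq:cosh} yields
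\[|zz'|\leq\frac{|\gamma\gamma'|}{2L}\bigl((L+1)+(L-1)\bigr)=|\gamma\gamma'|=\frac{F_k^2}{g^2}.\qedhere\]
\end{proof}

Let $v$ be as in Lemma \ref{lem:ternary}. Since $t-t'=\sqrt5F_k$, we have $v-v'=\sqrt5F_k\,x$ with $x\in\Z^3$. Both $v$ and $v'$ are isotropic, so by the Cauchy--Schwarz inequality
$$5F_k^2\,|B(x,x)|=2|B(v,v')|\leq4|v_3v_3'|\leq4F_k^2.$$
Hence $B(x,x)=0$ and $B(v,v')=0$. This says that the unit vector $(v_1/v_3,v_2/v_3)$ has scalar product $1$ with its conjugate, which is also a unit vector. So the two coincide, and $v'$ is proportional to $v$.

By Lemma \ref{lem:units} we may write $v=\beta^l(a_1,a_2,a_3)$ with coprime integers $a_1,a_2,a_3$. Then $ga_1-t\,ga_2=\beta^{m-l}F_k$. With $n_1=n-l$ and $m_1=m-l$, it follows from \eqref{eq:key} that $ga_1=F_{n_1}$ and $ga_2=F_{m_1}$. Therefore
$$F_{n_1}^2+F_{m_1}^2=(ga_3)^2=g^2|v_3v_3'|\leq F_k^2.$$
If $n_1m_1\neq0$, then $|n_1|,|m_1|<k$. As $n_1-m_1=k$, we get $m_1<0<n_1$, and $(n_1,|m_1|)$ gives a solution of \eqref{eq:plus} with $n_1+|m_1|=k<n+m$. This is impossible. Hence $n_1m_1=0$ and $\{|ga_1|,|ga_2|\}=\{0,F_k\}$. Since $a_1,a_2,a_3$ are coprime, we conclude that $g=F_k$.

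Now $X=F_n/F_k$ and $Y=F_m/F_k$ are the legs of a primitive Pythagorean triple, and
$$X^2-LXY+Y^2=\gamma\gamma'=(-1)^m.$$
Write $\{X,Y\}=\{r^2-s^2,2rs\}$, where $r>s>0$ are coprime and of opposite parity. We obtain
$$r^4-2Lr^3s+2r^2s^2+2Lrs^3+s^4=(-1)^m.$$
The left side is congruent to $1$ modulo $4$, so $m$ is even. If $k\geq4$, then $L\geq7$, and we have a contradiction to Lemma \ref{lem:known}(iii).

It remains to treat $k=2$, for which we use Jacobi symbols in the manner of Cohn \cite{Cohn}. Since $m$ is even, \eqref{eq:plus} can be written as
\begin{equation}\label{eq:k2}
5y^2=3L_{2m+2}-4.
\end{equation}
For $m\equiv0,1,2,3,4\pmod5$ the right side is congruent to $5,6,6,5,2$ modulo $11$, respectively. As $5$ is a square modulo $11$, whereas $2$ and $6$ are not, we get $m\equiv0$ or $3\pmod5$. Equation \eqref{eq:k2} is invariant under $m\mapsto-m-2$, so we may assume that $m$ is a non-zero, possibly negative, multiple of $10$.

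Let $e=\ord_2(m)\geq1$ and $j\in\{2^e,5\cdot2^e\}$. Since $m/j$ is odd, \eqref{eq:identities} gives $L_{2m+2}\equiv-L_2=-3\pmod{L_j}$. Hence
\begin{equation}\label{eq:65}
(5y)^2\equiv-65\pmod{L_j}.
\end{equation}
From $L_2=3$, $L_{10}=123$ and $L_{2j}=L_j^2-2$ we see that $L_j\equiv3$ or $7\pmod{20}$. Therefore
$$\left(\frac{-1}{L_j}\right)=\left(\frac5{L_j}\right)=-1\qquad\text{and}\qquad\left(\frac{-65}{L_j}\right)=\left(\frac{L_j}{13}\right).$$
For $e=1,2,3,4$ the pair $(L_{2^e},L_{5\cdot2^e})$ is congruent modulo $13$ to
$$(3,6),\quad(7,8),\quad(8,10),\quad(10,7),$$
and the last three pairs repeat periodically. Each pair contains one of the non-residues $6,7,8$. Thus $\left(\frac{-65}{L_j}\right)=-1$ for a suitable choice of $j$, which contradicts \eqref{eq:65}. The proof of Theorem \ref{th:pyth} is complete. \qed

\section{An example}\label{Sec:example}

We carry out the descent for the solution $F_7^2-F_5^2=12^2$. Here $c=1$, $k=2$, $(r,s)=(5,1)$, $d=1/2$ and $T=3+\sqrt5$. The sequence \eqref{eq:Y} begins with
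$$Y_0=5,\quad Y_1=1,\quad Y_2=\sqrt5-2,\quad Y_3=\sqrt5-2,\quad Y_4=1,$$
and $(\delta_0,\delta_1,\delta_2)=(0,1,0)$. So the first step leads to a pair with irrational ratio, and the second step to the reduced pair $(Y_2,Y_3)=\beta^3(-1,-1)$, whose ratio is rational again. We get $l=3$ and $(n_0,m_0)=(1,-1)$, in accordance with Proposition \ref{prop:descent} and Lemma \ref{lem:odd}.

The example also shows why \eqref{eq:main} is more restrictive than \eqref{eq:minus}. For $c=1$ and $k=2$ the descent requires only that $2\mid F_l$, which an odd $l$ can satisfy. For $c=2$ it always requires that $4\mid F_l$, which no odd $l$ does.

\end{document}
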